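\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ftn}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\oX}{\overline{X}}
\newcommand{\ox}{\overline{x}}
\newcommand{\step}[1]{\medskip\noindent\underline{#1}\quad}

\begin{document}

\title{Fractional smoothness and $L_p$-variation of BSDEs:\\
       a short proof without differentiating the generator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
C.~Geiss, S.~Geiss and E.~Gobet characterized the $L_p$-variation,
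$2\le p<\infty$, of a BSDE with an irregular path-dependent terminal condition
in terms of fractional smoothness. We give a short proof of their theorem. It
shows that the part of $Z$ which is due to the generator satisfies the
strongest of the estimates in question, whatever the terminal condition is.
The proof needs neither a linearized BSDE nor Malliavin calculus, and the
generator only has to be Lipschitz.
\end{abstract}

MSC2020: 60H10, 60H30


\section*{Introduction}

Discretization errors for the backward stochastic differential equation (BSDE)
\begin{equation}\label{eqn:bsde}
  Y_t=g(X_{r_1},\dots,X_{r_L})+\int_t^T f(s,X_s,Y_s,Z_s)\,ds-\int_t^T Z_s\,dW_s
\end{equation}
are governed by the increments of $Y$ and $Z$. If $g$ is only measurable, then
$Z$ may blow up to the left of each time $r_l$. The main result of Geiss, Geiss
and Gobet \cite[Theorem 2.1]{GGG} says that the rate at which
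$\E(Y_{r_l}|\ftn_s)$ approaches $Y_{r_l}$ in $L_p$ determines this blow-up, the
increments of $Y$ and $Z$, and the approximation properties of $Y$. It extends
work of Gobet and Makhlouf \cite{GM} on the case $L=1$, $p=2$.

The difficult part is the estimate for $\|Z_t-Z_s\|_p$. Following \cite{GM},
the proof in \cite{GGG} subtracts the solution with zero generator and
differentiates the remaining equation. This gives a linear BSDE with a singular
generator. To solve it, the smoothness assumption is localized to almost every
value of $(X_{r_1},\dots,X_{r_{l-1}})$. Its martingale integrand is then bounded
pointwise in time by truncation, mollification and a singular Gronwall argument
\cite[Lemma A.3]{GGG}.

We avoid all of these steps. On $[r_{l-1},r_l)$ one has Duhamel's formula
\[ Z_t=\sZ_t[Y_{r_l}]+N_t,\qquad
   N_t=\int_t^{r_l}\sZ_t[f(r,X_r,Y_r,Z_r)]\,dr, \]
where $\sZ[\eta]$ is the integrand in the martingale representation of $\eta$.
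We regard $f(r,X_r,Y_r,Z_r)$ as a terminal condition at time $r$ and apply the
estimate for the zero generator to it twice. The first application uses only
its size and shows that $Z$ is locally $\frac14$-H\"older in $L_p$. This gives
$f(r,X_r,Y_r,Z_r)$ some fractional smoothness, and the second application then
yields the exponent $\frac12$. The outcome is as follows.

\begin{itemize}
\item With no smoothness assumption on $g$, the process $N$ is bounded in $L_p$
      and $\|N_t-N_s\|_p\le c\sqrt{(t-s)/(r_l-s)}$
      (Theorem \ref{thm:generator}). So the assertions about $Z$ reduce to the
      case $f=0$.
\item All implications of \cite[Theorem 2.1]{GGG} follow, at every time point
      and not only almost everywhere (Theorem \ref{thm:main}). The generator
      need not be differentiable, nor continuous in time.
\item No result of \cite{GGG} or \cite{GM} is used. Apart from standard
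      stochastic calculus, we quote only the well-posedness of Lipschitz BSDEs
      and two textbook facts on linear parabolic equations.
\end{itemize}

Several ingredients are known. Duhamel's formula for $Z$ is a form of the
representation theorems of Ma and Zhang \cite{MZ} and Zhang \cite{Zhang}; for
its link to mild solutions see Fuhrman and Tessitore \cite{FT}. The splitting
of $Z$ is from \cite{GM}. The boundedness of $N$ is already in \cite{GGG}, and
our treatment of the case $f=0$ and of the process $Y$ follows that paper (see
also \cite{GG} for the linear theory). Gaining regularity in two rounds is the
usual bootstrap of Schauder theory.

Among later papers, Turkedjiev \cite{Turk} obtains pointwise bounds on $Z$ from
the representation formula, but treats increments by a linear BSDE. Geiss,
Labart and Luoto \cite{GLL} start from the theorem of \cite{GGG} and reach
Lipschitz generators by mollification. A version for L\'evy processes and $p=2$
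is proved by Malliavin calculus in \cite{GS}, and fully path-dependent
equations are studied by decoupling in \cite{GY}. Closest to our method is
\cite[Lemma 6]{BGGL}. There, spatial H\"older bounds for the function
representing $Z$ are derived directly from the representation formula, for
one-dimensional Brownian motion and H\"older continuous $g$. We have not found
the increment bound for $N$, or the resulting proof, in the literature.

\medskip
{\bf Organization of the paper.}
Section \ref{sec:setting} fixes the setting, Section \ref{sec:results} states
the results, and Section \ref{sec:proofs} proves them. The appendix contains
complete proofs of two preparatory statements, Lemma \ref{lemma:variance} and
Proposition \ref{prop:representation}. References to \cite{GGG} follow the
numbering of the arXiv version.

\medskip
{\bf Some notation.}
Vectors are columns, $Z\,dW$ is a scalar product, and $|\cdot|$ is the Euclidean
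norm of a vector or an array. The derivatives $\nabla$ and $D^k$ act on the last
space variable. We put $\E_t:=\E(\cdot|\ftn_t)$ and write $B(\cdot,\cdot)$ for
the Beta function. An exponent $2\le p<\infty$ is fixed throughout. The letter
$c$ denotes constants that may change from line to line. They never depend on
the running time or space variables, or on $n$.


\section{Setting and basic concepts}\label{sec:setting}

\subsection{Forward-backward stochastic differential equations}

Let $W$ be a $d$-dimensional Brownian motion on $[0,T]$ with augmented natural
filtration $(\ftn_t)_{t\in[0,T]}$.

\paragraph{The forward equation.}
The diffusion $X$ solves $dX_t=b(t,X_t)dt+\sigma(t,X_t)dW_t$ with
$X_0=x_0\in\R^d$, and $X^{t,x}$ is the solution started from $x$ at time $t$.
The assumption on the coefficients is that of \cite{GGG}:
\begin{enumerate}
\item[$(A_{b,\sigma})$]
  The functions $b:[0,T]\times\R^d\to\R^d$ and
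  $\sigma:[0,T]\times\R^d\to\R^{d\times d}$ and their space derivatives up to
  order two are bounded and locally H\"older continuous. Both $b$ and $\sigma$
  are $\frac12$-H\"older in $t$, uniformly in $x$, and
  $A:=\sigma\sigma^*\ge\delta I$ for some $\delta>0$.
\end{enumerate}
Put
\[ \cL:=\partial_t+\frac12\sum_{i,j}A_{ij}\partial_{x_i}\partial_{x_j}
        +\sum_i b_i\partial_{x_i}
   \qquad\text{and}\qquad P_{t,r}h(x):=\E h(X_r^{t,x}). \]
We use the following classical facts. For (P1) see \cite[Chapters 1 and 9]{Fr64}
and \cite[Chapter 6]{Fr75}, and for (P2) see \cite[Chapter 3, Section 5]{Fr64}.
\begin{enumerate}
\item[(P1)]
  $X$ has a transition density $\Gamma(t,x;r,y)$, which is a $C^{1,2}$-solution
  of $\cL\Gamma=0$ in $(t,x)$ for $t<r$. For $k=0,1,2$ the derivative
  $D_x^k\Gamma$ is continuous and bounded by
  $c(r-t)^{-(d+k)/2}\exp(-|x-y|^2/(c(r-t)))$.
\item[(P2)]
  If $F\in C^{1,2}((0,r)\times\R^d)$ solves $\cL F=0$, then $\nabla F$ and
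  $D^2F$ also belong to $C^{1,2}((0,r)\times\R^d)$.
\end{enumerate}
Let $h$ be Borel with $|h(x)|\le(K+|x|)^m$, where $K,m\ge1$. By (P1),
$F(t,x):=P_{t,r}h(x)$ is a $C^{1,2}$-solution of $\cL F=0$ on $[0,r)\times\R^d$,
and
\begin{equation}\label{eqn:growth}
  |D^kP_{t,r}h(x)|\le c\,(r-t)^{-k/2}(K+|x|)^m,\qquad k=0,1,2,
\end{equation}
with $c$ independent of $h$ and $K$. Differentiating $\cL F=0$, which (P2)
allows, gives
\begin{equation}\label{eqn:commutator}
  |\cL D^kF|\le c\,(|\nabla F|+\dots+|D^{k+1}F|),\qquad k=1,2.
\end{equation}
The next estimate is usually obtained from Malliavin weights
\cite{GMu,GM}. Appendix \ref{app:variance} proves it by Bernstein's method.

\begin{lemma}\label{lemma:variance}
There is a constant $c=c(b,\sigma,T)$ such that, for all polynomially bounded
Borel functions $h$, all $0\le t<r\le T$ and all $x\in\R^d$,
\[ (r-t)|\nabla P_{t,r}h(x)|^2+(r-t)^2|D^2P_{t,r}h(x)|^2
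   \le c\operatorname{Var}h(X_r^{t,x}). \]
\end{lemma}

\paragraph{The backward equation.}
For \eqref{eqn:bsde} we assume:
\begin{enumerate}
\item[$(A_f)$] The generator $f:[0,T]\times\R^d\times\R\times\R^d\to\R$ is Borel
  and Lipschitz in $(x,y,z)$, uniformly in $t$, and $f(\cdot,0,0,0)$ is bounded.
\item[$(A_g)$] $0=r_0<\dots<r_L=T$, and $g:(\R^d)^L\to\R$ is a polynomially
  bounded Borel function.
\end{enumerate}
Our $(A_f)$ is weaker than the one in \cite{GGG}, where $f$ is also continuous,
and continuously differentiable in $(x,y,z)$. For each $1<q<\infty$ the BSDE has
a unique solution with $\sup_t|Y_t|+(\int_0^T|Z_t|^2dt)^{1/2}\in L_q$, see
\cite[Theorem 4.2]{BDHPS}. Given $l\in\{1,\dots,L\}$, we abbreviate
\[ a:=r_{l-1},\quad R:=r_l,\quad \oX:=(X_{r_1},\dots,X_{r_{l-1}}),\quad
   \phi_r:=f(r,X_r,Y_r,Z_r). \]
For $l=1$ the argument $\oX$ is absent.

\paragraph{The equation with zero generator.}
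Let $r\in(a,R]$. We call $\eta$ \emph{$r$-Markovian} if $\eta=h(\oX,X_r)$ for a
polynomially bounded Borel function $h$. With
$F(\ox;t,x):=P_{t,r}h(\ox,\cdot)(x)$ and $t\in[a,r)$ we then have
$\E_t\eta=F(\oX;t,X_t)$, and we set
\begin{equation}\label{eqn:GH}
  G_t:=\nabla F(\oX;t,X_t),\quad H_t:=D^2F(\oX;t,X_t),\quad
  \sZ_t[\eta]:=\sigma(t,X_t)^*G_t.
\end{equation}
It\^o's formula for $F$ on $[a,t]$, followed by $t\uparrow r$, gives
\begin{equation}\label{eqn:martingale}
  \eta=\E_a\eta+\int_a^r\sZ_t[\eta]\,dW_t .
\end{equation}
In particular, the continuous process $\sZ[\eta]$ does not depend on the choice
of $h$. It\^o's formula for $\nabla F$ and \eqref{eqn:commutator} give, for
$a\le s<t<r$,
\begin{equation}\label{eqn:ito}
  G_t-G_s=\int_s^t\beta_u\,du+\int_s^tH_u\sigma(u,X_u)\,dW_u,
  \qquad |\beta_u|\le c(|G_u|+|H_u|).
\end{equation}
(The case $s=0$ follows by continuity.)

The following representation is proved in Appendix \ref{app:representation}.

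\begin{proposition}\label{prop:representation}
Assume $(A_{b,\sigma})$, $(A_f)$ and $(A_g)$. There is a version of $Z$ such that
the following holds for every $l$.
\begin{enumerate}[{\rm(i)}]
\item $Y_R=\Phi_l(\oX,X_R)$ for a polynomially bounded Borel function $\Phi_l$.
\item For $t\in[a,R)$ one has $Y_t=u_l(\oX;t,X_t)$ and
      $Z_t=\sigma(t,X_t)^*\nabla u_l(\oX;t,X_t)$. Here $u_l$ is Borel, $u_l$ and
      $\nabla u_l$ are continuous in $(t,x)$, and for some $m\ge1$
      \[ |u_l(\ox;t,x)|+\sqrt{R-t}\,|\nabla u_l(\ox;t,x)|
         \le c\,(1+|\ox|+|x|)^m . \]
\item For $r\in(a,R)$ the variable $\phi_r$ is $r$-Markovian, and for every
      $t\in[a,R)$
      \begin{equation}\label{eqn:duhamel}
        Z_t=\sZ_t[Y_R]+N_t\qquad\text{with}\qquad
        N_t:=\int_t^R\sZ_t[\phi_r]\,dr .
      \end{equation}
\end{enumerate}
\end{proposition}

We always work with this version. It is continuous on each $[r_{l-1},r_l)$, so it
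is indistinguishable from the one used in \cite{GGG}. We also put
\[ F_l(\ox;t,x):=P_{t,R}\Phi_l(\ox,\cdot)(x), \]
where $\Phi_l$ may be any function as in (i).

\subsection{Fractional smoothness, splines and entropy numbers}

Fractional smoothness of $\eta\in L_p$ is measured by the decay of
\[ \omega(\eta,s):=\|\eta-\E_s\eta\|_p . \]
Since $\E_s$ is a contraction on $L_p$,
\begin{equation}\label{eqn:best}
  \omega(\eta,s)\le2\|\eta-\eta'\|_p
  \qquad\text{for all $\ftn_s$-measurable }\eta'\in L_p .
\end{equation}

\begin{definition}
For $\theta\in(0,1]$ and $n\ge1$, the time-net $\tau^{n,\theta}$ consists of
\[ t_k^n:=R-(R-a)(1-k/n)^{1/\theta},\qquad k=0,\dots,n. \]
An \emph{adapted spline} on this net is a process $(S_t)_{t\in[a,R]}$ which is
affine between consecutive knots and $\ftn_{t_k^n}$-measurable at each $t_k^n$.
\end{definition}

\begin{definition}
The \emph{entropy number} $e_n(M|L_p)$ of $M\subseteq L_p$ is the infimum of all
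$\varepsilon>0$ for which $n$ balls in $L_p$ of radius $\varepsilon$ cover $M$.
\end{definition}


\section{Fractional smoothness and BSDEs}\label{sec:results}

\subsection{The equivalence}

Under the stronger assumption on $f$ mentioned above, the following is
\cite[Theorem 2.1]{GGG}.

\begin{theorem}\label{thm:main}
Assume $(A_{b,\sigma})$, $(A_f)$ and $(A_g)$. Fix $2\le p<\infty$,
$l\in\{1,\dots,L\}$ and $\theta\in(0,1]$, and let $a=r_{l-1}$ and $R=r_l$. Each of
the following conditions asks that its inequality hold with some constant $c>0$.
\begin{enumerate}[{\rm($C1_l$)}]
\item $\|Z_t-Z_s\|_p\le c\big(\int_s^t(R-u)^{\theta-2}du\big)^{1/2}$
      for $a\le s<t<R$.
\item $\|Z_t\|_p\le c(R-t)^{(\theta-1)/2}$ for $a\le t<R$.
\item $\|Y_t-Y_s\|_p\le c\big(\int_s^t(R-u)^{\theta-1}du\big)^{1/2}$
      for $a\le s<t\le R$.
\item $\|Y_R-\E_sY_R\|_p\le c(R-s)^{\theta/2}$ for $a\le s<R$.
\item $\big\|\big(\int_a^t|D^2F_l(\oX;u,X_u)|^2du\big)^{1/2}\big\|_p
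       \le c(R-t)^{(\theta-1)/2}$ for $a\le t<R$.
\item $\sup_{t\in[a,R]}\|Y_t-S^n_t\|_p\le c/\sqrt n$ for all $n\ge1$ and suitable
      adapted splines $S^n$ on $\tau^{n,\theta}$.
\item $e_n\big((Y_s)_{s\in[t,R]}|L_p\big)\le c(R-t)^{\theta/2}/\sqrt n$ for all
      $n\ge1$ and $a\le t<R$.
\end{enumerate}
Then $(C2_l),\dots,(C7_l)$ are equivalent, and they imply $(C1_l)$. If
$\theta<1$, all seven conditions are equivalent. Whenever $(C6_l)$ holds, one can
choose $S^n_a=Y_a$ and $S^n_R=Y_R$.
\end{theorem}

For $\theta=1$ the condition $(C1_l)$ is strictly weaker than the others
\cite[Remark 2.2]{GGG}. The multi-step statement \cite[Theorem 2.3]{GGG} follows
by taking $l=1,\dots,L$ in turn, since the splines match at the points $r_l$.

\subsection{The contribution of the generator}

The main step of the proof does not involve $\theta$.

\begin{theorem}\label{thm:generator}
Assume $(A_{b,\sigma})$, $(A_f)$ and $(A_g)$. Then $N=Z-\sZ[Y_R]$ satisfies, for
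$a\le s\le t<R$,
\[ \|N_t\|_p\le c\qquad\text{and}\qquad
   \|N_t-N_s\|_p\le c\sqrt{\frac{t-s}{R-s}} . \]
\end{theorem}

Because
\[ \frac{t-s}{R-s}\le\int_s^t\frac{du}{R-u}
   \le T^{1-\theta}\int_s^t(R-u)^{\theta-2}du, \]
the process $N$ obeys the bounds in $(C1_l)$ and $(C2_l)$ for every
$\theta\in(0,1]$. Hence
\begin{equation}\label{eqn:reduction}
  \text{each of $(C1_l)$, $(C2_l)$ holds for $Z$ if and only if it holds for
  $\sZ[Y_R]$.}
\end{equation}

\begin{remark}
The generator can still affect the smoothness of $Y_R$ itself when $R<T$. Take
$d=1$, $X=W$, $r_1=1$, $r_2=T=2$, and the terminal value
$\chi_{\{W_1\ge0\}}(W_2-W_1)$. For $f=0$ one has $Y_1=0$, and $(C4_1)$ and $(C4_2)$
hold with $\theta=1$. For $f(t,x,y,z)=z$ one has
$Y_t=\chi_{\{W_1\ge0\}}(W_t-W_1+2-t)$ on $[1,2]$, so $Y_1=\chi_{\{W_1\ge0\}}$. On
the event $\{|W_s|\le\sqrt{1-s}\}$ the value $\E_sY_1$ stays away from $0$ and $1$.
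Thus $\omega(Y_1,s)\ge c(1-s)^{1/(2p)}$, and $(C4_1)$ fails for $\theta>1/p$. So
for $L>1$, smoothness with $f=0$ does not imply smoothness with a general $f$;
compare the question in \cite[Section 2.2]{GGG}.
\end{remark}


\section{Proofs of the main results}\label{sec:proofs}

\subsection{An estimate for the zero generator}

\begin{lemma}\label{lemma:linear}
Let $r\in(a,R]$, $\alpha\in[0,1]$ and $K\ge0$. Let $\eta$ be $r$-Markovian with
$\omega(\eta,u)\le K(r-u)^{\alpha/2}$ for all $u\in[a,r)$, and let $G,H$ be as in
\eqref{eqn:GH}. Then, for $a\le s\le t<r$,
\begin{align}
  \|\sZ_t[\eta]\|_p+\|G_t\|_p+\sqrt{r-t}\,\|H_t\|_p
    &\le cK(r-t)^{\frac{\alpha-1}2},\label{eqn:size}\\
  \|\sZ_t[\eta]-\sZ_s[\eta]\|_p
    &\le cK\Big(\int_s^t(r-u)^{\alpha-2}du\Big)^{\frac12}.\label{eqn:increment}
\end{align}
If $\alpha\le\frac12$, then also
\begin{equation}\label{eqn:hoelder}
  \|\sZ_t[\eta]-\sZ_s[\eta]\|_p
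  \le cK(t-s)^{\frac\alpha2+\frac14}(r-t)^{-\frac34}.
\end{equation}
The constant $c$ depends only on $(b,\sigma,T,p)$.
\end{lemma}

\begin{proof}
Lemma \ref{lemma:variance} and the Markov property give
\[ (r-t)|G_t|^2+(r-t)^2|H_t|^2\le c\,\E_t|\eta-\E_t\eta|^2 . \]
Taking $L_{p/2}$-norms proves \eqref{eqn:size}. In particular,
$\|G_u\|_p+\|H_u\|_p\le cK(r-u)^{\alpha/2-1}$. By \eqref{eqn:ito} and the
inequalities of Burkholder--Davis--Gundy (BDG) and Minkowski, $\|G_t-G_s\|_p$ is
therefore bounded by the right-hand side of \eqref{eqn:increment}. Moreover,
$(A_{b,\sigma})$ implies $\E_s|\sigma(t,X_t)-\sigma(s,X_s)|^p\le c(t-s)^{p/2}$, so
that
\[ \|(\sigma(t,X_t)-\sigma(s,X_s))^*G_s\|_p
   \le cK\sqrt{t-s}\,(r-s)^{\frac\alpha2-1}
   \le cK\Big(\int_s^t(r-u)^{\alpha-2}du\Big)^{\frac12}. \]
Since $\sigma$ is bounded, these two bounds give \eqref{eqn:increment}. For
\eqref{eqn:hoelder}, integrate the inequality
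$(r-u)^{\alpha-2}\le(t-u)^{\alpha-1/2}(r-t)^{-3/2}$ over $u\in(s,t)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:generator}}

Proposition \ref{prop:representation}(ii) and $(A_f)$ give
\begin{equation}\label{eqn:apriori}
  \|\phi_r\|_p\le c(1+\|Z_r\|_p)\le c(R-r)^{-1/2},\qquad a\le r<R.
\end{equation}
The BSDE, the first inequality in \eqref{eqn:apriori} and BDG then yield
\begin{equation}\label{eqn:Y}
  \|Y_t-Y_s\|_p\le c\Big(\int_s^t(1+\|Z_u\|_p^2)\,du\Big)^{\frac12},
  \qquad a\le s<t\le R.
\end{equation}
For $\alpha\in\{0,\frac12\}$ consider the statement
\begin{equation}\tag{$H_\alpha$}
  \omega(\phi_r,s)\le c(R-r)^{-\frac{1+\alpha}2}(r-s)^{\frac\alpha2}
  \qquad\text{for }a\le s<r<R .
\end{equation}
It says that Lemma \ref{lemma:linear} applies to $\eta=\phi_r$ with
$K=c(R-r)^{-(1+\alpha)/2}$.

\medskip
(a) \emph{$N$ is bounded.} By \eqref{eqn:apriori}, $(H_0)$ is true. So
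\eqref{eqn:size} gives
\begin{equation}\label{eqn:kernel}
  \|\sZ_t[\phi_r]\|_p\le\frac{c}{\sqrt{(r-t)(R-r)}},\qquad a\le t<r<R,
\end{equation}
and hence $\|N_t\|_p\le cB(\frac12,\frac12)$.

\medskip
(b) \emph{$(H_\alpha)$ implies that, for $a\le s<t<R$,}
\begin{equation}\label{eqn:gain}
  \|N_t-N_s\|_p\le c\min\{1,q\}^{\frac\alpha2+\frac14}
  \qquad\text{with}\qquad q:=\frac{t-s}{R-t}.
\end{equation}
For $q\ge1$ this follows from (a). For $q<1$ we use \eqref{eqn:kernel} and
\eqref{eqn:hoelder}:
\begin{align*}
  \|N_t-N_s\|_p
  &\le\int_s^t\|\sZ_s[\phi_r]\|_p\,dr
     +\int_t^R\|\sZ_t[\phi_r]-\sZ_s[\phi_r]\|_p\,dr\\
  &\le c\int_s^t\frac{dr}{\sqrt{(r-s)(R-t)}}
     +c(t-s)^{\frac\alpha2+\frac14}
      \int_t^R\frac{dr}{(r-t)^{\frac34}(R-r)^{\frac{1+\alpha}2}}\\
  &=2c\,q^{\frac12}
     +cB\big(\tfrac14,\tfrac{1-\alpha}2\big)\,q^{\frac\alpha2+\frac14}.
\end{align*}
As $\frac\alpha2+\frac14\le\frac12$, this proves \eqref{eqn:gain}.

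\medskip
(c) \emph{$(H_{1/2})$ is true.} Let $a\le s<r<R$. We apply \eqref{eqn:best} with
$\eta'=f(r,X_s,Y_s,Z_s)$, and then $(A_f)$ and \eqref{eqn:duhamel}:
\[ \omega(\phi_r,s)\le c\big(\|X_r-X_s\|_p+\|Y_r-Y_s\|_p
   +\|\sZ_r[Y_R]-\sZ_s[Y_R]\|_p+\|N_r-N_s\|_p\big). \]
The four norms are bounded, in this order, by constant multiples of
\[ (r-s)^{\frac12},\qquad \frac{(r-s)^{\frac12}}{(R-r)^{\frac12}},\qquad
   \frac{(r-s)^{\frac14}}{(R-r)^{\frac34}},\qquad
   \frac{(r-s)^{\frac14}}{(R-r)^{\frac14}} . \]
The second bound comes from \eqref{eqn:Y} and \eqref{eqn:apriori}. The third is
\eqref{eqn:hoelder} for $\eta=Y_R$, with $\alpha=0$ and $K=2\|Y_R\|_p$. The fourth
is \eqref{eqn:gain} with $\alpha=0$. Each of the four is at most
$c(r-s)^{1/4}(R-r)^{-3/4}$, which is $(H_{1/2})$.

\medskip
(d) We may now use \eqref{eqn:gain} with $\alpha=\frac12$. The theorem follows
from $\min\{1,q\}\le 2q/(1+q)=2(t-s)/(R-s)$. \hfill$\Box$

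\subsection{Proof of Theorem \ref{thm:main}}

Let $G$, $H$ and $\beta$ be the processes from \eqref{eqn:GH} and \eqref{eqn:ito}
for $\eta=Y_R$ and $F=F_l$, and put
\[ Q_t:=\Big\|\Big(\int_a^t|H_u|^2du\Big)^{\frac12}\Big\|_p . \]

\step{$(C4_l)\Longrightarrow(C1_l)$}
Combine \eqref{eqn:increment} for $\alpha=\theta$ with \eqref{eqn:reduction}.

\step{$(C1_l)\Longrightarrow(C2_l)$ for $\theta<1$}
Take $s=a$ and use $Z_a\in L_p$ together with
$\int_a^t(R-u)^{\theta-2}du\le(1-\theta)^{-1}(R-t)^{\theta-1}$.

\step{$(C4_l)\Longrightarrow(C5_l)$}
Ellipticity gives $|H_u\sigma(u,X_u)|^2\ge\delta|H_u|^2$. By BDG and
\eqref{eqn:ito},
\[ Q_t\le c\Big(\|G_t\|_p+\|G_a\|_p+\int_a^t\|\beta_u\|_p\,du\Big). \]
By \eqref{eqn:size} with $\alpha=\theta$, the first term is at most
$c(R-t)^{(\theta-1)/2}$. The others are bounded in $t$, because
$\|\beta_u\|_p\le c(R-u)^{\theta/2-1}$ and $\theta>0$.

\step{$(C5_l)\Longrightarrow(C2_l)$}
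By \eqref{eqn:ito}, BDG and the Cauchy--Schwarz inequality,
\[ \|G_t\|_p\le\|G_a\|_p+c\int_a^t\|G_u\|_p\,du+cQ_t . \]
The first two terms are bounded in $t$, because \eqref{eqn:size} with $\alpha=0$
gives $\|G_u\|_p\le c(R-u)^{-1/2}$. Thus
$\|\sZ_t[Y_R]\|_p\le c(R-t)^{(\theta-1)/2}$, and \eqref{eqn:reduction} applies.

\step{$(C2_l)\Longrightarrow(C3_l)$}
Insert $(C2_l)$ into \eqref{eqn:Y}.

\step{$(C3_l)\Longrightarrow(C6_l)$ and $(C7_l)$}
With $\rho(t):=(R-t)^\theta$, condition $(C3_l)$ reads
$\|Y_t-Y_s\|_p\le c|\rho(t)-\rho(s)|^{1/2}$. Divide $[t,R]$ into $n$ closed
intervals, on each of which $\rho$ decreases by $\rho(t)/n$. The values of $Y$ on
one such interval form a set of $L_p$-diameter at most $c\sqrt{\rho(t)/n}$. This
proves $(C7_l)$. For $t=a$ the partition is $\tau^{n,\theta}$. By convexity of the
norm, the spline with $S^n_{t_k^n}:=Y_{t_k^n}$ satisfies $(C6_l)$, and it has the
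required endpoints.

\step{$(C7_l)\Longrightarrow(C4_l)$}
The case $n=1$ gives $\|Y_R-Y_s\|_p\le2c(R-s)^{\theta/2}$. Now use
\eqref{eqn:best}.

\step{$(C6_l)\Longrightarrow(C4_l)$}
Let $m_n$ be the midpoint of $[t^n_{n-1},R]$, so that
$R-m_n=\frac12(R-a)n^{-1/\theta}$. The variable
$\eta_n:=2Y_{m_n}-S^n_{t^n_{n-1}}$ is $\ftn_{m_n}$-measurable, and
\[ Y_R-\eta_n=(Y_R-S^n_R)+2(S^n_{m_n}-Y_{m_n}). \]
For $m_n\le s<m_{n+1}$ we therefore get from \eqref{eqn:best} that
\[ \omega(Y_R,s)\le\frac{6c}{\sqrt n},\qquad\text{while}\qquad
   (R-s)^\theta\ge\Big(\frac{R-a}2\Big)^{\theta}\frac1{2n}. \]
This is $(C4_l)$ on $[m_1,R)$. On $[a,m_1)$ it suffices that
$\omega(Y_R,s)\le2\|Y_R\|_p$. \hfill$\Box$


\section{Perspectives}

Once Proposition \ref{prop:representation} is available, the proof of Theorem
\ref{thm:generator} uses the ellipticity and smoothness of the forward equation
only through Lemma \ref{lemma:linear}. It would be interesting to know for which
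degenerate diffusions or jump processes a similar linear estimate can be used
in the same way.


\appendix

\section{Proof of Lemma \ref{lemma:variance}}\label{app:variance}

The argument is Bernstein's classical one. Its first-order case is a reverse
Poincar\'e inequality, see \cite{BGL}. Let $F(t,x):=P_{t,r}h(x)$ and
$q_k:=|D^kF|^2$. Every $V\in C^{1,2}$ satisfies
$\cL(V^2)\ge2V\cL V+\delta|\nabla V|^2$. We apply this to the entries of $F$,
$\nabla F$ and $D^2F$. By \eqref{eqn:commutator} and Young's inequality, there is
a $\kappa=\kappa(b,\sigma)$ with
\[ \cL q_0\ge\delta q_1,\qquad
   \cL q_1\ge\tfrac\delta2q_2-\kappa q_1,\qquad
   \cL q_2\ge-\kappa(q_1+q_2). \]
For $0<t<s<r$ let $\Psi:=K_0q_0+K_1(s-t)q_1+(s-t)^2q_2$. Then
\[ \cL\Psi\ge(K_0\delta-K_1-K_1\kappa T-\kappa T^2)\,q_1
   +(s-t)\big(\tfrac12K_1\delta-2-\kappa T\big)\,q_2\ge0 \]
if first $K_1\ge1$ and then $K_0$ are chosen large in terms of
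$(\delta,\kappa,T)$. By \eqref{eqn:growth}, $\Psi$ is polynomially bounded on
$[0,s]\times\R^d$. It\^o's formula, localization and Jensen's inequality give
\[ \Psi(t,x)\le\E\Psi(s,X_s^{t,x})=K_0\,\E F(s,X_s^{t,x})^2\le K_0P_{t,r}(h^2)(x). \]
Let $s\uparrow r$, and extend the resulting inequality to $t=0$ by continuity.
Finally, for fixed $(t,x)$ replace $h$ by $h-F(t,x)$, which does not change
$\nabla F$ or $D^2F$. \hfill$\Box$

\section{Proof of Proposition \ref{prop:representation}}\label{app:representation}

We use backward induction on $l$, starting from $\Phi_L=g$. Assume that (i) holds
for $l$. Choose $m\ge1$ with $|\Phi_l|\le c\psi$, where
$\psi(\ox,x):=(1+|\ox|+|x|)^m$. The parameter $\ox$ is mostly suppressed below.

\medskip
(a) \emph{The mild equation.} For $\lambda>0$ consider the Banach space of Borel
maps $w=(u,v):(\R^d)^{l-1}\times[a,R)\times\R^d\to\R\times\R^d$ with finite norm
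\[ \|w\|_{(\lambda)}:=\sup_{\ox,t,x}\,
   e^{-\lambda(R-t)}\sqrt{R-t}\;\frac{|w(\ox;t,x)|}{\psi(\ox,x)} . \]
Put $f_w(r,x):=f(r,x,u(r,x),\sigma(r,x)^*v(r,x))$ and
$\mathcal Tw:=(U,\nabla U)$, where
\[ U(t,\cdot):=P_{t,R}\Phi_l+\int_t^RP_{t,r}f_w(r,\cdot)\,dr . \]
For fixed $w$ we have $|f_w(r,\cdot)|\le c\psi/\sqrt{R-r}$. So \eqref{eqn:growth}
allows differentiation under the integral and gives
$|U|+\sqrt{R-t}\,|\nabla U|\le c\psi$. Both $U$ and $\nabla U$ are continuous in
$(t,x)$. Indeed, the integrals over $[t+\varepsilon,R)$ are continuous by dominated
convergence, and those over $(t,t+\varepsilon)$ are $O(\sqrt\varepsilon)$, locally
uniformly on $[a,R)\times\R^d$. By $(A_f)$, \eqref{eqn:growth} and the inequality
$e^{-y}\le y^{-1/4}$ for $y>0$,
\begin{align*}
  \|\mathcal Tw-\mathcal Tw'\|_{(\lambda)}
  &\le c\,\|w-w'\|_{(\lambda)}\sup_{t}\sqrt{R-t}
       \int_t^R\frac{e^{-\lambda(r-t)}}{\sqrt{(r-t)(R-r)}}\,dr\\
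  &\le c\,(T/\lambda)^{\frac14}B\big(\tfrac14,\tfrac12\big)\,
       \|w-w'\|_{(\lambda)},
\end{align*}
with $c$ independent of $\lambda$, $w$ and $w'$. For large $\lambda$ the map
$\mathcal T$ is thus a contraction. Its fixed point has the form
$w=(u_l,\nabla u_l)$, and $u_l$ has the continuity and growth stated in (ii).

\medskip
(b) \emph{Identification with the BSDE.} For $t\in[a,R)$ let
\[ \tilde Y_t:=u_l(\oX;t,X_t),\quad
   \tilde Z_t:=\sigma(t,X_t)^*\nabla u_l(\oX;t,X_t),\quad
   \tilde\phi_t:=f(t,X_t,\tilde Y_t,\tilde Z_t). \]
Then $\tilde\phi_r=f_w(\oX;r,X_r)$ is $r$-Markovian and
$\|\tilde\phi_r\|_2\le c(R-r)^{-1/2}$. With $M:=Y_R+\int_a^R\tilde\phi_r\,dr\in L_2$,
the two components of $w=\mathcal Tw$ read
\begin{equation}\label{eqn:mild}
  \tilde Y_t=\E_tM-\int_a^t\tilde\phi_r\,dr,\qquad
  \tilde Z_t=\sZ_t[Y_R]+\int_t^R\sZ_t[\tilde\phi_r]\,dr .
\end{equation}
We apply \eqref{eqn:martingale} to $Y_R$ and to each $\tilde\phi_r$, and integrate
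in $r$. The stochastic Fubini theorem \cite{Ver} permits us to interchange $dr$ and
$dW_t$, because
\[ \int_a^R\Big(\E\int_a^r|\sZ_t[\tilde\phi_r]|^2dt\Big)^{\frac12}dr
   \le\int_a^R\|\tilde\phi_r\|_2\,dr<\infty . \]
We obtain $M=\E_aM+\int_a^R\tilde Z_t\,dW_t$ with
$\E\int_a^R|\tilde Z_t|^2dt<\infty$. Together with \eqref{eqn:mild} and Doob's
inequality, this shows that $(\tilde Y,\tilde Z)$ is an $L_2$-solution of the BSDE
on $[a,R]$ with terminal value $Y_R$. By uniqueness, $\tilde Y=Y$ and $\tilde Z$ is a
version of $Z$. This proves (ii), and \eqref{eqn:mild} is (iii). If $l\ge2$, then
$\Phi_{l-1}(\ox):=u_l(\ox;a,x_{l-1})$, where $\ox=(x_1,\dots,x_{l-1})$, satisfies
(i) for $l-1$. \hfill$\Box$


\end{document}
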